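\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\triv}{\mathbbm{1}}
\newcommand{\RB}{\mathcal{R}\mathrm{Br}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\TL}{\mathrm{TL}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A chain homotopy for the homology of diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40, 20J06; Secondary 20B30}
\keywords{Homology of algebras, bar complex, Temperley-Lieb algebra,
Brauer algebra}

\begin{abstract}
Boyde gave a criterion under which the diagrams with few left-to-right
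connections can be discarded from a diagram algebra without changing its
homology. We prove his theorem in full using one explicit chain homotopy
on the bar complex: after the last diagram that is to be discarded,
insert a right unit for that diagram. Checking the homotopy takes three
formulas, and replaces the decomposition of ideals, the projectivity
argument and the change of rings in the earlier proofs. We also give
short constructions of the right units for the Temperley-Lieb, Brauer
and rook-type algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative unital ring. An augmented $R$-algebra $A$ has a
trivial module $\triv$, and its homology is $\Tor^A_*(\triv,\triv)$. For
a group algebra this is the homology of the group.

Several algebras of diagrams have the homology of a group as well.
Boyd and Hepworth \cite{BH} showed this for Temperley-Lieb algebras with
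invertible parameter, Boyd, Hepworth and Patzt \cite{BHP} for Brauer
algebras with invertible parameter, and Sroka \cite{Sroka} for
Temperley-Lieb algebras on an odd number of strands. Boyde \cite{Boyde}
derived all of these results, and new ones, from a single theorem, stated
below as Theorem \ref{main}.

The purpose of this paper is to give a simpler proof of that theorem.
The proof consists of Lemma \ref{rank} and Section \ref{secProof}. From
homological algebra it uses only that the bar complex computes $\Tor$,
and that a surjection of complexes with acyclic kernel is an isomorphism
on homology.

\subsection{Applications}

The following results are known. We include them because their proofs
can also be made short. The algebras are defined in Section
\ref{secAlgebras}, and $I_0$ is the span of the diagrams without
left-to-right connections.

\subsubsection{Sroka-type results}

\begin{theorem}[\cite{Sroka}, {\cite[Theorems 1.2--1.4]{Boyde}}]
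\label{sroka}
For all $n\geq 1$ and $\delta\in R$, the homology of
$\Br_n/(\Br_n\cap I_0)$ is $H_*(\Sigma_n;R)$, and the homology of
$\TL_n/(\TL_n\cap I_0)$ vanishes in positive degrees. For odd $n$, the
same statements hold for $\Br_n$ and $\TL_n$ themselves.
\end{theorem}

\subsubsection{Invertible-parameter results}

\begin{theorem}\label{invertible}
Let $n\geq 1$.
\begin{enumerate}
\item If $\delta$ is invertible, then $\Br_n$ has homology
$H_*(\Sigma_n;R)$, and the homology of $\TL_n$ vanishes in positive
degrees.
\item If $\varepsilon$ is invertible, then the rook and rook-Brauer
algebras have homology $H_*(\Sigma_n;R)$, and the homology of the Motzkin
algebra vanishes in positive degrees.
\end{enumerate}
\end{theorem}

Part (1) is from \cite{BHP,BH}. In part (2), the rook case is
\cite[Theorem 5.4]{Boyde}, and the other two are due to Fisher and Graves
\cite{FG}, with another proof by Ta \cite{Ta}.

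\subsection{The main theorem}

We follow the notation of \cite{Boyde}.

\begin{definition}
A \emph{diagram} is a partial matching on $2n$ nodes, drawn in a left and
a right column of $n$ nodes each. Its \emph{rank} is its number of
left-to-right connections. An edge within one column is an \emph{arc}.

The \emph{rook-Brauer algebra} $\RB_n(\delta,\varepsilon)$, for
$\delta,\varepsilon\in R$, is the free $R$-module on the diagrams. To
multiply diagrams $x$ and $y$, glue the right column of $x$ to the left
column of $y$. The paths between outer nodes define a diagram $z$, and
$xy=\delta^a\varepsilon^b z$, where $a$ and $b$ count the loops and the
contractible components that contain no outer node.

The span of the diagrams of rank at most $i$ is a two-sided ideal $I_i$,
with $I_{-1}=0$. The augmentation $\tau$ is $1$ on diagrams of rank $n$
and $0$ on all others, and $\triv$ denotes $R$ with the action through
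$\tau$.
\end{definition}

\begin{definition}
The \emph{right link state} of a diagram records the arcs and the
isolated nodes of its right column. The remaining nodes of that column
are the \emph{defects}, and are drawn with a hanging edge. Left link
states are defined in the same way. We write $P_i$ for the set of link
states with $i$ defects. For $p\in P_i$, the left ideal
$J_p\subseteq I_i$ is spanned by the diagrams whose right link state is
$p$, or arises from $p$ by joining some defects in pairs and turning some
into isolated nodes.
\end{definition}

By a \emph{diagram algebra} we mean a unital subalgebra of
$\RB_n(\delta,\varepsilon)$ that is spanned by a set of diagrams.

\begin{theorem}[{\cite[Theorem 1.11]{Boyde}}]\label{main}
Let $A$ be a diagram algebra, and let $0\leq\ell\leq m\leq n-1$. Suppose
that whenever $\ell\leq i\leq m$ and $p\in P_i$ is the right link state
of a diagram in $A$, there is an idempotent $e_p\in A$ with
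$Ae_p=A\cap J_p$. Then the quotient maps induce isomorphisms
\[
\Tor_*^{A/(A\cap I_{\ell-1})}(\triv,\triv)\cong
\Tor_*^{A/(A\cap I_{\ell})}(\triv,\triv)\cong\dots\cong
\Tor_*^{A/(A\cap I_{m})}(\triv,\triv).
\]
\end{theorem}

\subsection{Sketch of methods}

The bar resolution is exact because appending the letter $1$ to a word is
a contracting homotopy. That calculation needs two facts: the appended
letter is a right unit for the letter before it, and the same letter gets
appended to a word and to its faces.

Now work modulo $I_{i-1}$, and take a word ending in a diagram $y$ of
rank $i$ with right link state $p$. Both facts hold with $e_p$ in place
of $1$. Indeed $ye_p=y$, and multiplying $y$ on the left by a diagram
either kills it or leaves $p$ unchanged. In a general word we insert
$e_p$ after the last letter of rank $i$. In each error term, the last
such letter is closer to the end of the word, so the errors disappear
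after finitely many steps.

\subsection{Discussion and philosophy}

Boyde's proof \cite[Sections 4 and 6]{Boyde} concerns the ideal $I$ of
$B=A/(A\cap I_{i-1})$ spanned by the diagrams of rank $i$. It writes $I$
as a direct sum of left ideals and shows that these are projective. It
then computes $\Tor^B_*(\triv,B/I)$ by resolving the second variable, and
uses the answer to turn a free resolution of the first variable into one
over $B/I$. The homotopy replaces all four steps. Two things are taken
from \cite{Boyde}: the behaviour of link states under multiplication
(Lemma \ref{rank}), and the identity $ye_p=y$, which serves there to
verify the hypothesis in examples.

Boyde's method is followed in the braided version of Graves
\cite[Proposition 5.4]{Graves} and the cohomological version of Fisher
and Graves \cite{FG}. The related criterion in \cite{BoydeCovers} also
builds a projective resolution and changes rings. The underlying
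principle, that an idempotent projective ideal can be factored out, is in
Auslander, Platzeck and Todorov \cite{APT}. Margolis and Steinberg
\cite[Lemmas 3.2 and 3.3]{MS} apply it to regular monoids in much the
same way.

Our argument has its ancestry in excision for Hochschild homology.
Filtering a bar-type complex by the position of the entries from an
ideal, and contracting by means of local units, are ideas of Wodzicki
\cite{Wodzicki}; see also \cite{GG}. Having local units, in the usual
sense, means that each finite subset of the ideal has a common unit in
the ideal, and this fails here. For example, in $\TL_3(1)$, with the
standard generators $U_1$ and $U_2$, the nonzero element $U_1-U_1U_2$ of
the augmentation ideal is killed on the right by that whole ideal. The
observation of this paper is that one unit for each link state is enough,
since the differential changes the link state of the last letter of rank
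$i$ only in terms of lower filtration. For a different use of bar
constructions on Temperley-Lieb algebras, see \cite{BBRWS}.

\subsection{Organisation}

Section \ref{secAlgebras} recalls the algebras and the bar complex.
Section \ref{secProof} proves Theorem \ref{main}. Sections
\ref{secInvertible} and \ref{secSroka} prove Theorems \ref{invertible}
and \ref{sroka}, and are not needed for the main theorem.

\section{The algebras}\label{secAlgebras}

\subsection{Diagram algebras}

The main theorem needs one fact about diagrams.

\begin{lemma}\label{rank}
Let $x$ and $y$ be diagrams, and let $z$ be the diagram underlying $xy$.
Then either $z$ has smaller rank than $y$, or $z$ and $y$ have the same
right link state.
\end{lemma}

\begin{proof}
The arcs and isolated nodes in the right column of $y$ are untouched by
the gluing, so they persist in $z$. If every defect of $y$ is still a
defect of $z$, the two link states agree. Otherwise $z$ has fewer
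defects.
\end{proof}

The applications concern the following diagram algebras. The \emph{Brauer
algebra} $\Br_n=\Br_n(\delta)$ is spanned by the diagrams without
isolated nodes, and the \emph{rook algebra} by those without arcs. The
\emph{Motzkin algebra} is spanned by the planar diagrams, and the
\emph{Temperley-Lieb algebra} $\TL_n=\TL_n(\delta)$ by the planar
diagrams without isolated nodes.

Diagrams of rank $n$ multiply as permutations, and only the identity is
planar. Hence $A/(A\cap I_{n-1})$ is $R\Sigma_n$ for the Brauer, rook and
rook-Brauer algebras, and is $R$ for the two planar families.

\subsection{The bar complex}

Let $B$ be an $R$-algebra with augmentation $\tau$, and suppose that $B$
is free as an $R$-module. Then $\Tor^B_*(\triv,\triv)$ is, naturally in
$B$, the homology of the \emph{bar complex} $C(B)$
\cite[Chapter X]{CE}. Here $C_q(B)=B^{\otimes_R q}$, and
\begin{align*}
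\partial[b_1|\cdots|b_q]={}&\tau(b_1)[b_2|\cdots|b_q]
+\sum_{k=1}^{q-1}(-1)^k[b_1|\cdots|b_kb_{k+1}|\cdots|b_q]\\
&+(-1)^q\tau(b_q)[b_1|\cdots|b_{q-1}].
\end{align*}
We write $[u|v]$ for the concatenation $u\otimes v$ of chains $u$
and $v$.

\section{Proof of the main theorem}\label{secProof}

\begin{definition}
Let $A$ be a diagram algebra and let $p\in P_i$. A \emph{right unit} for
$p$ is an element $e_p\in A\cap I_i$ such that $ye_p=y$ for every diagram
$y\in A$ with right link state $p$.
\end{definition}

If $A$ has no such diagram $y$, then $0$ is a right unit. So only the
link states that occur in $A$ need attention.

\begin{proposition}\label{step}
Let $A$ be a diagram algebra and let $0\leq i\leq n-1$. If every
$p\in P_i$ has a right unit, then the quotient map from
$B=A/(A\cap I_{i-1})$ to $B'=A/(A\cap I_i)$ induces an isomorphism
$\Tor^B_*(\triv,\triv)\cong\Tor^{B'}_*(\triv,\triv)$.
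\end{proposition}

\begin{proof}
The diagrams of $A$ of rank at least $i$ form a basis of $B$. Call them
\emph{letters}, and call those of rank $i$ \emph{low}. The low letters
span the ideal $I=\ker(B\to B')$, and the others form a basis of $B'$. We
have $\tau(I)=0$, since $i<n$. Fix a right unit $e_p$ for each
$p\in P_i$, and regard it as an element of $I$.

The kernel $K$ of the surjection $C(B)\to C(B')$ has as a basis the words
that contain a low letter. We must show that $K$ is acyclic. Each of
these words is uniquely of the form $[u|v]$, where $u$ ends in a low
letter $y$, and the possibly empty \emph{tail} $v$ contains no low
letter. If $u$ has length $j$ and $y$ has right link state $p$, set
\[
h[u|v]=(-1)^j[u|e_p|v].
\]
This defines an $R$-linear map $h\colon K_*\to K_{*+1}$. It preserves
tails, because $e_p\in I$.

Fix a word $[u|v]$, and write $\equiv$ for equality modulo the span of
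the words in $K$ with tails shorter than $v$. The first $j$ terms of
$\partial[u|v]$ add up to $[\partial u|v]$, since $\tau(y)=0$. Each later
term is zero, or has an element of $I$ in position $j$ followed by fewer
entries than $v$ has. Therefore
\begin{equation}\label{one}
\partial[u|v]\equiv[\partial u|v].
\end{equation}
By Lemma \ref{rank} and $\tau(y)=0$, the chain $\partial u$ is a linear
combination of words of length $j-1$ that end in a low letter with right
link state $p$ (it is zero if $j=1$). So applying $h$ to \eqref{one}
gives
\begin{equation}\label{two}
h\partial[u|v]\equiv(-1)^{j-1}[\partial u|e_p|v].
\end{equation}
Since $ye_p=y$ and $\tau(e_p)=0$, we have
$\partial[u|e_p]=[\partial u|e_p]+(-1)^ju$. By linearity, \eqref{one}
holds with $[u|e_p]$ in place of $u$, so
\begin{equation}\label{three}
\partial h[u|v]\equiv(-1)^j[\partial u|e_p|v]+[u|v].
\end{equation}

Adding \eqref{two} and \eqref{three}, we see that the chain map
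$\varphi=1-\partial h-h\partial$ strictly shortens tails. In particular
it kills words with empty tail. Tails in $K_q$ have length less than $q$,
so $\varphi^q$ vanishes on $K_q$. But $\varphi$ is homotopic to the
identity, so $H_q(K)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell\leq i\leq m$, and let $p\in P_i$ occur in $A$. The given
idempotent $e_p$ lies in $Ae_p=A\cap J_p\subseteq A\cap I_i$. A diagram
$y\in A$ with right link state $p$ also lies in $A\cap J_p=Ae_p$, so
$ye_p=y$. Thus $e_p$ is a right unit for $p$, and Proposition \ref{step}
gives each of the stated isomorphisms.
\end{proof}

\begin{remark}
The map $C(B)\to C(B')$ is a quasi-isomorphism of nonnegatively graded
complexes of free $R$-modules, hence a chain homotopy equivalence.
Dualising it gives the analogue of Theorem \ref{main} for
$\Ext^*(\triv,\triv)$, due to Fisher and Graves \cite{FG}.
\end{remark}

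\begin{remark}
If one keeps Boyde's decomposition and change of rings, then right units
still remove his other two steps. This variant allows any right module
$M$ and left module $N$ killed by $I$. Let $F\to M$ be a free resolution
over $B$. By Lemma \ref{rank}, the low letters with right link state $p$
span a left ideal $L_p$, and $FI=\bigoplus_p FL_p$ as complexes. A cycle
$z\in FL_p$ equals $\partial w$ for some $w\in F$ (in degree $0$ because
$MI=0$), and then $z=ze_p=\partial(we_p)$. So $FI$ is acyclic, and $F/FI$
is a free resolution of $M$ over $B'$. As
$F\otimes_BN=(F/FI)\otimes_{B'}N$, we get
$\Tor^B_*(M,N)\cong\Tor^{B'}_*(M,N)$.
\end{remark}

\section{Applications: Invertible parameters}\label{secInvertible}

\begin{proof}[Proof of Theorem \ref{invertible}]
(1) By Theorem \ref{sroka}, which is proved independently in the next
section, and Proposition \ref{step} with $i=0$, we only need a right unit
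for each link state $p$ made of $n/2$ arcs. As in
\cite[Lemma 7.1]{Boyde}, let $d$ be the diagram that has $p$ as both of
its link states. It is planar if $p$ occurs in $\TL_n$. For a diagram $y$
with right link state $p$, each arc of $p$ closes up to a loop in $yd$,
and $yd=\delta^{n/2}y$. Take $e_p=\delta^{-n/2}d$.

(2) Let $A$ be one of the three algebras, and let $p$ occur in $A$. Let
$d$ be the diagram with right link state $p$, a horizontal connection at
each defect, and all other left nodes isolated. Then $d\in A$. For a
diagram $y$ with right link state $p$, we have $yd=\varepsilon^cy$, where
$c$ is the total number of arcs and isolated nodes of $p$. Take
$e_p=\varepsilon^{-c}d$, and apply Proposition \ref{step} for
$0\leq i\leq n-1$.
\end{proof}

\section{Applications: Sroka-type theorems}\label{secSroka}

When $\delta$ is arbitrary, we need right units that create no loops. In
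\cite[Section 8]{Boyde} these are built separately for the two families,
using a result on meanders \cite{DGG} in the planar case. The familiar
straightening of a zigzag treats both at once. See \cite{Kauffman} for
the general relation between idempotent diagrams and factorisations of
the identity.

In this section, link states have no isolated nodes. A link state is
\emph{planar} if its arcs do not cross and enclose no defects. The
\emph{juxtaposition} of $p$ and $q$ is drawn on a single column of nodes,
with the edges of $p$ to the left and those of $q$ to the right.

\begin{lemma}\label{zigzag}
Let $p$ be a link state with at least one defect. There is a link state
$q$ such that every component of the juxtaposition of $p$ and $q$ is a
path from a defect of $p$ to a defect of $q$. If $p$ is planar, then $q$
can be taken to be planar.
\end{lemma}

\begin{proof}
We induct on the number of arcs of $p$. If there are none, take $q=p$.
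Otherwise choose an arc $\{a,b\}$ and a third node $c$, which exists
because $p$ has a defect. If $p$ is planar, then an innermost arc joins
adjacent nodes, so we can choose these nodes with $b$ adjacent to both
$a$ and $c$.

Remove $a$ and $b$ from $p$ to get $p'$, and let $q'$ be given by the
inductive hypothesis. To form $q$, detach from $c$ the arc or hanging
edge of $q'$ that ends there, attach it to $a$, and add the arc
$\{b,c\}$. The effect on the juxtaposition is to stretch the node $c$
into the path $c,b,a$, so its components keep the required form. In the
planar case, $q$ is a copy of $q'$ with an arc on two adjacent nodes
inserted, so it is planar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sroka}]
Let $A$ be $\Br_n$ or $\TL_n$, and let $p\in P_i$ occur in $A$, where
$1\leq i\leq n-1$. Take $q$ from Lemma \ref{zigzag}. The paths give a
bijection $s\mapsto s'$ from the defects of $p$ to those of $q$. Let
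$e_p$ be the diagram with left link state $q$ and right link state $p$
that connects each left node $s'$ to the right node $s$. In the planar
case the paths do not cross, so the bijection preserves order and $e_p$
is planar. Thus $e_p\in A\cap I_i$.

If $y$ has right link state $p$, then the middle of the product $ye_p$ is
the juxtaposition of $p$ and $q$. It contains no loops, and the
connection of $y$ that arrives at $s$ continues through $s'$ to the right
node $s$. The arcs on the left are those of $y$, and the arcs on the
right are those of $p$. Hence $ye_p=y$.

By Proposition \ref{step} for $1\leq i\leq n-1$, the algebra
$A/(A\cap I_0)$ has the homology of $A/(A\cap I_{n-1})$, which is
$R\Sigma_n$ or $R$. Finally, the rank of a diagram in $A$ has the same
parity as $n$, so $A\cap I_0=0$ when $n$ is odd.
\end{proof}

\end{document}
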